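# A short proof of the key capacity of the fast-fading MIMO wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong, Bloch and Shea determined the secret-key capacity of the fast-fading MIMO wiretap channel with interactive public discussion. We give a short, self-contained proof that involves no optimisation over input laws or covariance matrices. One Gaussian calculation shows that sending a symbol $x$ contributes at most $C+\lambda(|x|^2-P)$ nats of key. Here $C$ is the claimed capacity, $P$ is the power budget, and $\lambda\ge0$ is a constant. Summing over time gives the converse. For achievability, the receiver publishes his observation among independent decoys.

## 1. The theorem

Logarithms are natural, and $^*$ denotes conjugate transpose. Alice sends $X\in\mathbb C^m$. Bob and Eve receive, respectively,
$$Y=(H_D,\;H_DX+N_D),\qquad Z=(H_W,\;\alpha H_WX+N_W).$$
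The matrices $H_D\in\mathbb C^{m_D\times m}$ and $H_W\in\mathbb C^{m_W\times m}$ have i.i.d. $\mathcal{CN}(0,1)$ entries. The noises are $N_D\sim\mathcal{CN}(0,\sigma_D^2I)$ and $N_W\sim\mathcal{CN}(0,\sigma_W^2I)$. These four variables are independent and are drawn afresh at each channel use.

In a *protocol*, Alice and Bob start with independent private random variables and use the channel $n$ times. Before, between and after these uses, they may exchange public messages of unrestricted size. Each input $X_j$ and each message is a function of what its sender knows at the time. The inputs must satisfy
$$\sum_{j=1}^n|X_j|^2\le nP\quad\text{almost surely},\tag{1}$$
where $P>0$. Finally, Alice and Bob compute keys $K$ and $L$ in a finite set $\mathcal K$. Eve's view $W$ consists of $Z_1,\dots,Z_n$ and all public messages.

A rate $R$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, some protocol satisfies
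$$\begin{aligned}
&\Pr(K\ne L)<\varepsilon, &&I(K;W)<n\varepsilon,\\
&H(K)>n(R-\varepsilon), &&\log|\mathcal K|<H(K)+n\varepsilon.
\end{aligned}\tag{2}$$
The key capacity $C_K$ is the supremum of the achievable rates.

**Theorem 1** (Wong, Bloch and Shea [1, Theorem III.1]). *For all $m,m_D,m_W$, the key capacity equals*
$$C:=\mathbb E\log\frac{\det\Big(I+\frac{\alpha^2P}{m\sigma_W^2}H_W^*H_W+\frac{P}{m\sigma_D^2}H_D^*H_D\Big)}{\det\Big(I+\frac{\alpha^2P}{m\sigma_W^2}H_W^*H_W\Big)}.$$

## 2. Earlier proofs and what is new

The proof in [1] has two parts.

**The coding theorem.** The first part extends the formula $C_K=\sup I(X;Y|Z)$ of Ahlswede and Csiszár [2] (see also Maurer [3]) to continuous alphabets. Its converse quotes the main inequality from [2]. Achievability is proved twice: from a continuous-alphabet wiretap coding theorem, and by a long Wyner–Ziv construction.

Later work gives other routes to such coding theorems. Hayashi, Tyagi and Watanabe [4] prove a converse with public feedback using an auxiliary channel from $Z$ to $Y$. Khatri, Kaur, Guha and Wilde [5] distil keys, with continuous variables allowed, by position-based coding and convex splitting. Those two methods are due to Anshu, Devabathini, Jain and Warsi; see [6, Chapter 15].

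**The optimisation.** These general results leave the supremum to be evaluated. Following the pattern of Telatar [7], the proof in [1] takes four steps:

- (a) Gaussian vectors maximise conditional entropy for a given covariance.
- (b) The resulting log-determinant of a Schur complement is concave in the input covariance.
- (c) By symmetry and Schur-concavity, equal powers are optimal.
- (d) The rate is computed at the isotropic Gaussian input.

One can replace (b) and (c) by symmetrisation and the concavity of $I(X;Y|Z)$ in the input law. That still needs (a), a concavity lemma, and (d). I know of no shorter earlier argument. The formula was later extended to correlated antennas in [8].

**What is new.** Step (d) alone suffices if it is carried out *before averaging over the input*. It then gives an exact identity (Lemma 1), which bounds every adaptive protocol symbol by symbol. This removes (a), (b), (c) and the time-sharing reduction to a single input law. To my knowledge, the identity and this proof of Theorem 1 are new.

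Bounding a capacity through a fixed output law is the classical duality method. For conditional moments of the information density of MIMO fading channels without an eavesdropper, see [9].

Lemmas 2 and 3 are short forms of known arguments. Lemma 2 combines the monotonicity argument of [2] with the auxiliary channel of [4]. Lemma 3 uses the classical case of the scheme in [5, 6], analysed with Shannon's threshold bound and a Jensen step familiar from resolvability [10]. Both are proved in full. The proof of Theorem 1 therefore quotes no coding theorem, and it uses no quantisation, typical sets or hashing.

## 3. Proof of Theorem 1

We use the chain rule, data processing, the inequalities of Fano, Jensen and Markov, and the law of large numbers. We also use the following form of $D\ge0$. If $Q_W$ is a probability law depending only on $W$, then
$$I(U;V|W)\le \mathbb E\,D(P_{V|U,W}\,\|\,Q_W),\quad\text{with equality if }Q_W=P_{V|W}.\tag{3}$$
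Indeed, the right side equals $I(U;V|W)+\mathbb E D(P_{V|W}\|Q_W)$.

Note that $Y$ and $Z$ are conditionally independent given $X$. For a kernel $q=(q_z)$ from Eve's alphabet to Bob's, define
$$d_q(x)=\int D(P_{Y|X=x}\,\|\,q_z)\,P_{Z|X=x}(dz)\ \ge 0 .$$
For any input law, the equality case of (3) gives
$$\mathbb E\,d_q(X)=I(X;Y|Z)\qquad\text{when }q=P_{Y|Z}.\tag{4}$$

### 3.1 The identity

Put $A=\sqrt{P/m}\,H_D/\sigma_D$ and $B=\alpha\sqrt{P/m}\,H_W/\sigma_W$, and let $J=\binom AB$ be the stacked matrix. Rescale the input by $\sqrt{m/P}$, so that the power budget becomes $m$, and rescale the noises to unit variance. Each of $Y$, $Z$ and $(Y,Z)$ is then an observation of the form
$$O_G=(G,\;GX+\xi),\qquad \xi\sim\mathcal{CN}(0,I),$$
with $G=A$, $B$ and $J$, respectively.

Let $c_G=\mathbb E\log\det(I+G^*G)$. This is finite, being at most $\mathbb E\operatorname{tr}G^*G$. By definition, $C=c_J-c_B$.

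**Lemma 1.** *Let $q=P_{Y|Z}$ for the input $X\sim\mathcal{CN}(0,I_m)$. There is a constant $\lambda\ge0$ such that*
$$d_q(x)=C+\lambda\,(|x|^2-m)\qquad\text{for every }x\in\mathbb C^m.\tag{5}$$
*For this input, $I(X;Y|Z)=C$ and $I(X;Y)<\infty$.*

*Proof.* Write $p$ for densities under the Gaussian input. Given $O_G=(G,r)$, the density of $X$ is proportional to $e^{-|x|^2-|r-Gx|^2}$. The posterior is therefore $\mathcal{CN}(\Sigma G^*r,\Sigma)$, where $\Sigma=(I+G^*G)^{-1}$.

Now send a fixed $x$, so that $r=Gx+\xi$. Since $\Sigma G^*G=I-\Sigma$, we have $x-\Sigma G^*r=\Sigma(x-G^*\xi)$. Hence
$$\log p(x|O_G)=\log\det(I+G^*G)-m\log\pi-(x-G^*\xi)^*\Sigma\,(x-G^*\xi).$$
Averaged over $\xi$, the quadratic term is
$$x^*\Sigma x+\operatorname{tr}(\Sigma G^*G)=x^*\Sigma x+m-\operatorname{tr}\Sigma.$$

For every unitary $\Theta$, the matrix $G\Theta$ has the same law as $G$. Thus the bounded matrix $\Sigma$ has the same law as $\Theta^*\Sigma\Theta$. It follows that $\mathbb E\Sigma=\mu_GI$ for a scalar $\mu_G$. Averaging over $G$ gives
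$$\mathbb E\big[\log p(x|O_G)\,\big|\,X=x\big]=c_G-m\log(\pi e)-\mu_G\,(|x|^2-m).\tag{6}$$

By Bayes' rule and conditional independence,
$$\frac{p(y|x)}{p(y|z)}=\frac{p(x|y,z)}{p(x|z)}.$$
So $d_q(x)$ is (6) for $G=J$ minus (6) for $G=B$. This is (5), with $\lambda=\mu_B-\mu_J$. Since $d_q(x)\ge0$ for arbitrarily large $|x|$, we have $\lambda\ge0$.

Finally, average over $X\sim\mathcal{CN}(0,I_m)$. Equations (4) and (5) give $I(X;Y|Z)=C$. Equation (6) gives $I(X;Y)=c_A$, because $\mathbb E\log p(X)=-m\log(\pi e)$. ∎

### 3.2 The converse

**Lemma 2.** *For every protocol and every kernel $q$,*
$$I(K;L|W)\le\sum_{j=1}^n\mathbb E\,d_q(X_j).$$

*Proof.* Let $U$ be Alice's private randomness. At any moment, let $V$ be Bob's private randomness together with his channel outputs so far, and let $F$ be Eve's view so far. We follow the quantity $I(U;V|F)$, which is initially $0$. We regard a channel use as delivering first $Z_j$ and then $Y_j$.

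*Eve receives a variable $\Delta$.* Suppose $\Delta$ is a message from Alice or an output $Z_j$. Then $\Delta$ is conditionally independent of $V$ given $(U,F)$, so
$$I(U;V|F,\Delta)\le I(U,\Delta;V|F)=I(U;V|F).$$
For a message from Bob, exchange the roles of $U$ and $V$. In each case the quantity does not increase.

*Bob receives $Y_j$.* By the chain rule, the quantity increases by $I(U;Y_j|V,F)$. Given $(U,V,F)$, the output $Y_j$ has law $P_{Y|X=X_j}$. Also, $F$ already contains $Z_j$. So (3) gives
$$I(U;Y_j|V,F)\le\mathbb E\,D(P_{Y|X=X_j}\,\|\,q_{Z_j})=\mathbb E\,d_q(X_j).$$

At the end, $F=W$, the key $K$ is a function of $(U,W)$, and $L$ is a function of $(V,W)$. Hence $I(K;L|W)\le I(U;V|W)$, which proves the lemma. ∎

Take $q$ from Lemma 1. By (5) and the power constraint, every protocol satisfies
$$I(K;L|W)\le nC+\lambda\Big(\sum_j\mathbb E|X_j|^2-nm\Big)\le nC.$$
If the protocol also satisfies (2), then Fano's inequality gives
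$$\begin{aligned}
\log|\mathcal K|-2n\varepsilon&\le H(K|W)\le I(K;L|W)+H(K|L)\\
&\le nC+\log2+\varepsilon\log|\mathcal K|.
\end{aligned}\tag{7}$$
Moreover, $\log|\mathcal K|>n(R-\varepsilon)$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $R\le C$. Thus $C_K\le C$.

### 3.3 Achievability

**Lemma 3.** *If an input law has $\mathbb E|X|^2\le P$ and $I(X;Y)<\infty$, then $C_K\ge I(X;Y|Z)$.*

*Proof.* Put $a=I(X;Y)$ and $b=I(Y;Z)$. Conditional independence gives $a=I(X,Z;Y)=b+I(X;Y|Z)$. We may assume $a>b$. Fix $\delta\in(0,1)$ with $2\delta<a-b$, and set
$$k=\lfloor(1-\delta)n\rfloor,\qquad M=\lceil e^{k(a-b-2\delta)}\rceil,\qquad N=\lceil e^{kb}\rceil.$$
We first describe a scheme that uses the channel $k$ times and ignores (1).

**The scheme.** Alice sends an i.i.d. block $\mathbf X$ of length $k$. Bob receives $\mathbf Y$ and Eve receives $\mathbf Z$. Bob fills an $M\times N$ table with independent samples from $P_{\mathbf Y}$, the *decoys*. He overwrites a uniformly random cell $(L,S)$ with $\mathbf Y$ and publishes the resulting table $T$. His key is the row index $L$.

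Define the likelihood ratios
$$f=\frac{dP_{\mathbf{XY}}}{d(P_{\mathbf X}\otimes P_{\mathbf Y})},\qquad g=\frac{dP_{\mathbf{ZY}}}{d(P_{\mathbf Z}\otimes P_{\mathbf Y})}.$$
Alice's key $K$ is the row of a cell that maximises $f(\mathbf X,T_{ls})$.

The variables $\log f(\mathbf X,\mathbf Y)$ and $\log g(\mathbf Z,\mathbf Y)$ are sums of $k$ i.i.d. integrable terms, with means $a$ and $b$ respectively. If $\mathbf Y$ is replaced by a decoy, both $f$ and $g$ have conditional mean $1$ given $(\mathbf X,\mathbf Y,\mathbf Z,L,S)$.

**Agreement.** Put $t=e^{k(a-\delta)}$. If $K\ne L$, then either the true cell scores at most $t$ or some decoy scores more than $t$. By Markov's inequality and the law of large numbers,
$$\Pr(K\ne L)\le\Pr\big(f(\mathbf X,\mathbf Y)\le t\big)+MN/t\longrightarrow0.$$

**Secrecy.** Let $Q=P_{\mathbf Y}^{\otimes MN}\otimes P_{\mathbf Z}$. Given $(L,S)=(l,s)$, Eve's view $W=(T,\mathbf Z)$ has density $g(\mathbf Z,T_{ls})$ with respect to $Q$. Given only $L=l$, its density is the average of these over $s$. Apply (3), and then Jensen's inequality over the decoys:
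$$\begin{aligned}
I(L;W)&\le\mathbb E\log\Big(\frac1N\sum_{s=1}^Ng(\mathbf Z,T_{Ls})\Big)
\le\mathbb E\log\Big(1+\frac{g(\mathbf Z,\mathbf Y)}N\Big)\\
&\le\log2+\mathbb E\,\big|\log g(\mathbf Z,\mathbf Y)-kb\big|=o(n).
\end{aligned}$$
The last step is the law of large numbers in $L^1$. Hence $H(L|W)=\log M-o(n)$.

**Power.** Alice pads $\mathbf X$ with $n-k$ zeros. If the padded word violates (1), she sends only zeros instead. By the law of large numbers, this happens with probability $o(1)$. The last $n-k$ outputs are independent of everything else, so we may ignore them.

Let $K',L',W'$ be the keys and Eve's view in this admissible protocol. Couple the two protocols so that they coincide unless there is a violation. Let $\chi$ be the indicator of the event that there is no violation and $K=L$. Then $\Pr(\chi=0)\to0$. On $\{\chi=1\}$ we have $K'=L'=L$ and $W'=W$. Therefore $\Pr(K'\ne L')\to0$, and
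$$\begin{aligned}
H(K'|W')&\ge\Pr(\chi=1)\,H(L|W,\chi=1)\\
&\ge H(L|W)-\log2-\Pr(\chi=0)\log M=\log M-o(n).
\end{aligned}$$
Since $H(K'|W')\le H(K')\le\log M$, all four conditions in (2) hold for large $n$ with $R=(1-\delta)(a-b-2\delta)$. Let $\delta\to0$. ∎

Apply Lemma 3 to the rescaled channel with the Gaussian input of Lemma 1. This gives $C_K\ge C$ and completes the proof of Theorem 1. ∎

## 4. Complements

### General channels and finite public messages

The paper [1] also states a general coding theorem (its Theorem II.1) and shows that a finite public message suffices (its Section IV). Neither was needed above, but both follow from Lemmas 2 and 3.

**Theorem 2.** *Consider a memoryless channel whose input alphabet is a Borel subset of a Euclidean space and contains a point with $|x|^2\le P$. Suppose the outputs lie in standard Borel spaces and are conditionally independent given the input. Then*
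$$C_K=\sup_{\mathbb E|X|^2\le P}I(X;Y|Z).$$
*One public message from Bob, taking finitely many values, suffices.*

Here $I(X;Y|Z)=I(X;Y)-I(Y;Z)$ whenever the difference is defined. That is the form used in [1].

*Proof.* Lemmas 2 and 3 used no Gaussian property. In Lemma 3, any symbol $x_0$ with $|x_0|^2<P$ can replace zero. If there is no such symbol, then $|X|^2=P$ almost surely, and padding with a symbol of energy $P$ never violates (1).

For the converse, fix a protocol. Give $X$ the law $\frac1n\sum_jP_{X_j}$, so that $\mathbb E|X|^2\le P$, and take $q=P_{Y|Z}$. Lemma 2 and (4) give $I(K;L|W)\le nI(X;Y|Z)$. Now argue as in (7).

For achievability, choose increasing finite $\sigma$-fields $\mathcal F_r$ that generate the $\sigma$-field of Bob's alphabet. Let $Y^{(r)}$ be the atom of $\mathcal F_r$ containing $Y$. Then $I(X;Y^{(r)})<\infty$, so Lemma 3 achieves the rate $I(X;Y^{(r)}|Z)$ with a table that takes finitely many values.

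We use the standard fact that, for any probability laws $\nu$ and $\nu'$, the divergence of their restrictions to $\mathcal F_r$ increases to $D(\nu\|\nu')$ [11]. By (4) and monotone convergence, $I(X;Y^{(r)}|Z)\uparrow I(X;Y|Z)$. ∎

### Other fading laws

Apart from integrability, Lemma 1 used the Rayleigh assumption only to show that $\mathbb E\Sigma$ is scalar. A matrix that commutes with all signed permutation matrices is already scalar. So Theorem 1 holds for any independent $H_D$ and $H_W$ with finite second moments whose laws are invariant under permutations and sign changes of the columns. The proof is the same, with densities taken relative to the fading law times Lebesgue measure.
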